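\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{asm}[thm]{Assumption}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\EE}{\mathcal E}
\newcommand{\LL}{\mathcal L}
\newcommand{\HH}{\mathcal H}
\newcommand{\KK}{\mathcal K}
\newcommand{\WW}{\mathcal W}
\newcommand{\one}{\mathbf 1}
\newcommand{\e}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\tr}{\operatorname{tr}}

\title{\bf Dimension-free Bernstein inequalities for finitely correlated
states and quantum trajectories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
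\maketitle

\begin{abstract}
We prove Bernstein's inequality for sums of non-commuting local observables in
a finitely correlated state. The only parameter of the transfer channel that
enters is its singular value gap. Thus the bound depends neither on the bond
dimension nor on the physical dimension, and it applies to every irreducible
channel, mixing or not. Its dependence on the gap and on the range of the
observable has the optimal order. For measurement records of quantum Markov
chains, this removes the symmetrization hypothesis of Girotti, Garrahan and
Gu\c t\u a. We obtain the same type of bound for counting and homodyne signals
of every irreducible Lindblad generator. Without translation invariance, we
show that a pure state of a spin chain satisfies Bernstein's inequality as soon
as its maximal correlation across some fixed distance is less than one. In
particular, injective matrix product states have Gaussian tails over the whole
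range of deviations, which answers a question of Anshu and Metger.
\end{abstract}

\section{Introduction and Main Results}

Let $\A=M_d(\C)$ be the algebra of one site of a quantum spin chain, and let
$\B=M_D(\C)$ be an auxiliary algebra. Fix a unital completely positive map
$\EE:\A\otimes\B\to\B$. Its transfer channel is $\Phi x:=\EE(\one\otimes x)$. We
assume that $\Phi$ has a faithful invariant state $\sigma$, and we use the same
letter for its density matrix. Put $\EE_1=\EE$ and
$\EE_{n+1}=\EE\circ(\mathrm{id}_\A\otimes\EE_n)$. The formula
\[
\omega(a):=\sigma\big(\EE_n(a\otimes\one)\big),\qquad a\in\A^{\otimes n},
\]
defines a translation-invariant state, called finitely correlated with bond
dimension $D$ \cite{FNW}. This class contains the uniform matrix product states
of the infinite chain, the outputs of stationary quantum Markov chains, and all
stationary finite Markov chains and hidden Markov chains.

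Let $h\in\A^{\otimes r}$ be self-adjoint, let $h_j$ be its copy on the sites
$j,\dots,j+r-1$, and set
\[
H_n:=\sum_{j=1}^{n-r+1}h_j\in\A^{\otimes n},
\]
with $H_n=0$ for $n<r$. The terms need not commute. We write $\PP_\omega$ for
the law of a measurement of $H_n$ in the state $\omega$. We look for bounds
\begin{equation}\label{eq:goal}
\PP_\omega\big(|H_n|\ge n\delta\big)\le
C\exp\left(-\frac{c\,n\delta^2}{\tau\,[\omega(h^2)+\|h\|\delta]}\right),
\qquad\omega(h)=0,
\end{equation}
in which $C$ and $c$ are universal, and $\tau$ is a correlation time with no
further dependence on $d$ or $D$.

For a fixed state, the asymptotic theory is well developed. Large deviation
principles were proved by Hiai, Mosonyi and Ogawa \cite{HMO} for one-site
observables and by Ogata \cite{Og} for finite-range observables. At finite $n$,
bounds with exponent of order $\sqrt n\,\delta$ follow from a spectral gap of a
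parent Hamiltonian \cite{KAAV} or from a finite correlation length \cite{An}.
Transport inequalities are available under a contraction condition on recovery
maps \cite{DR}. Anshu and Metger \cite{AM} considered injective matrix product
states of constant bond dimension. They showed that the Hamming weight deviates
from its median by $k$ with probability at most $\e^{-\Omega(k^2/n)}$, provided
that $k=O(n^{1-\varepsilon})$, and asked whether this holds for all $k$
\cite[Section 1.2]{AM}.

The results closest to \eqref{eq:goal} concern measurement records, where the
terms commute. Girotti, Garrahan and Gu\c t\u a \cite{GGG} extended Lezaud's
method \cite{Le} to quantum Markov chains. Their Bernstein inequality assumes
that the symmetrization $\Phi^\dagger\Phi$ is irreducible, and it is expressed
through the gap of that map. For a general irreducible channel they prove a
Hoeffding inequality. That bound does not see the variance, and it involves the
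norm of $(I-\Phi)^{-1}$ for the operator norm on $\B$, which grows with $D$
already for random walks on expanders of bounded degree. In continuous time,
the bounds of Benoist, H\"anggli and Rouz\'e \cite{BHR} and of \cite{GGG} use
the symmetric part of the generator. These symmetrizations have no gap in some
of the most basic models, such as a unitary evolution interrupted by projective
measurements; see Section~\ref{sec:examples}.

We use a weaker condition. Equip $\B$ with the KMS inner product and norm
\[
\langle x,y\rangle:=\tr\big(\sigma^{1/2}x^*\sigma^{1/2}y\big),\qquad
\|x\|_2:=\langle x,x\rangle^{1/2}.
\]
The adjoint $\Phi^\dagger$ above refers to this inner product. The orthogonal
complement of $\one$ is $\B_0:=\{x:\sigma(x)=0\}$.

\begin{asm}[Singular value gap]\label{asm}
There is $\eta>0$ such that
\[
\|x-\Phi x\|_2\ge\eta\|x\|_2,\qquad x\in\B_0 .
\]
\end{asm}

Such an $\eta$ exists exactly when the fixed points of $\Phi$ are scalar, that
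is, when $\Phi$ is irreducible. If $\Phi^\dagger\Phi$ has gap $\varepsilon$, one
can take $\eta=1-\sqrt{1-\varepsilon}\ge\varepsilon/2$. For classical chains,
Chatterjee \cite{Ch} showed that this gap governs the mean square convergence of
empirical averages. Huang and Li \cite{HL} derived exponential bounds from it,
and Zhu \cite{Zhu} obtained Bernstein's inequality. Our main result is the
following.

\begin{thm}\label{main}
Under Assumption~\ref{asm}, let $h\in\A^{\otimes r}$ be self-adjoint with
$\omega(h)=0$, $\|h\|\le b$ and $\omega(h^2)\le v$, where $0<v\le b^2$. Set
$\tau:=r+\eta^{-1}$. Then, for $n\ge1$ and real $\theta$ with
$16\tau b|\theta|\le1$,
\begin{equation}\label{eq:moment}
\omega\big(\e^{\theta H_n}\big)\le3\,\e^{128\tau v\theta^2n}.
\end{equation}
Hence, for all $\delta>0$,
\begin{equation}\label{eq:tail}
\PP_\omega\big(|H_n|\ge n\delta\big)\le
6\exp\left(-\frac{n\delta^2}{32\tau\,[16v+b\delta]}\right).
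\end{equation}
If $\sigma$ is replaced by any state $\rho$ in the definition of $\omega$, the
probability is at most $N_\rho:=\|\sigma^{-1/2}\rho\sigma^{-1/2}\|_2$ times the
square root of the right-hand side of \eqref{eq:tail}.
\end{thm}

Our second result requires neither translation invariance nor a given matrix
product representation. Its hypothesis bounds the quantum maximal correlation
\cite{Be} between two half-chains at one fixed distance.

\begin{thm}\label{pure}
Let $\psi$ be a unit vector in a tensor product
$\HH_1\otimes\dots\otimes\HH_n$ of finite-dimensional Hilbert spaces. Suppose
that there are an integer $\xi\ge1$ and $\varrho\in[0,1)$ such that, for
$0\le i\le n-\xi$,
\begin{equation}\label{eq:maxcor}
|\langle a\psi,a'\psi\rangle|\le\varrho\,\|a\psi\|\,\|a'\psi\|
\end{equation}
whenever $a$ acts on the sites $\le i$, $a'$ acts on the sites $>i+\xi$, and
$\langle\psi,a\psi\rangle=\langle\psi,a'\psi\rangle=0$. Let $H=\sum_jh_j$, where
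$h_j$ is any self-adjoint operator on the sites $j,\dots,j+r-1$ with
$\langle\psi,h_j\psi\rangle=0$ and $\|h_j\|\le b$. Set
\[
V:=\sum_j\|h_j\psi\|^2,\qquad\tau:=r+\frac{\xi}{1-\varrho}.
\]
Then $\langle\psi,\e^{\theta H}\psi\rangle\le\e^{8\tau V\theta^2}$ for real
$\theta$ with $4\tau b|\theta|\le1$, and
\begin{equation}\label{eq:puretail}
\PP_\psi\big(|H|\ge k\big)\le2\exp\left(-\frac{k^2}{8\tau\,[4V+bk]}\right),
\qquad k>0 .
\end{equation}
\end{thm}

The question of Anshu and Metger is answered in Corollary~\ref{cor:mps}, for
site-dependent tensors of any bond dimension. For a single translation-invariant
tensor and one-site observables, a bound for all $k$ with tensor-dependent
constants can also be deduced from \cite{GGG}. We do not treat the
two-dimensional version of the question, which is also raised in \cite{AM}.

Theorem~\ref{main} is proved in Section~\ref{sec:main}. An expansion in
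connected words gives a renewal equation on $\B$, whose solution we estimate on
the positive real axis only. Two steps are adapted from Zhu's treatment of
classical processes \cite[Section 2]{Zhu}: the Schur complement estimate at real
arguments, and the Cauchy--Schwarz argument that leads from averaged to
pointwise exponential moments. In our setting the second step needs an operator
inequality for gluing two chains. Section~\ref{sec:traj} treats quantum
trajectories in discrete and continuous time. Section~\ref{sec:pure} contains the
proof of Theorem~\ref{pure}, its application to matrix product states, and
examples.

\section{Proof of Theorem \ref{main}}\label{sec:main}

All our tail bounds come from moment bounds in the same way. If a random
variable $S$ satisfies $\E\,\e^{\theta S}\le C\e^{A\theta^2}$ for $B|\theta|\le1$,
then Markov's inequality at $\theta=\pm k/(2A+Bk)$ gives
\begin{equation}\label{eq:chernoff}
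\PP(|S|\ge k)\le2C\exp\left(-\frac{k^2}{4A+2Bk}\right).
\end{equation}
So \eqref{eq:moment} implies \eqref{eq:tail}. The probability of an event, as a
function of the initial state $\rho$, has the form $\tr(\rho p)$ with $p\in\B$
and $0\le p\le\one$. Since $\|p\|_2^2\le\sigma(p^2)\le\sigma(p)$,
\begin{equation}\label{eq:start}
\tr(\rho p)=\langle\sigma^{-1/2}\rho\sigma^{-1/2},p\rangle
\le N_\rho\,\sigma(p)^{1/2}.
\end{equation}
This gives the last assertion of the theorem. Only \eqref{eq:moment} is left to
prove.

\subsection{Estimates for transfer operators}

The estimates are easiest in the norm $\|x\|_\sigma:=\sigma(x^*x)^{1/2}$. They
pass to the KMS norm by a standard interpolation; compare \cite{Wi}.

\begin{lem}\label{lem:interp}
Let $T$ be a linear map between matrix algebras with faithful states $\sigma$
and $\sigma'$, either of which may be $\C$. Put $T^\sharp x:=(Tx^*)^*$. If $T$
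and $T^\sharp$ have norm at most $M$ from $\|\cdot\|_\sigma$ to
$\|\cdot\|_{\sigma'}$, then $T$ has norm at most $M$ for the KMS norms.
\end{lem}

\begin{proof}
Let $\Gamma_zx=\sigma^{z/2}x\sigma^{(1-z)/2}$, and define $\Gamma_z'$ likewise
with $\sigma'$. Consider the entire family $\Gamma_z'T\Gamma_z^{-1}$, acting
between Hilbert--Schmidt spaces. Changing $\operatorname{Im}z$ composes it with
unitaries, so its norm depends only on $\operatorname{Re}z$. At $z=0$ and $z=1$
this norm equals the given norm of $T$ and of $T^\sharp$, respectively. At
$z=1/2$ it is the KMS norm of $T$. The three lines theorem concludes the proof.
\end{proof}

For $a\in\A^{\otimes\ell}$ define $T_a:\B\to\B$ by $T_ax:=\EE_\ell(a\otimes x)$.
Then $T_{a\otimes a'}=T_aT_{a'}$, $T_a^\sharp=T_{a^*}$ and
$\omega(a)=\sigma(T_a\one)$. The identity of $\A^{\otimes\ell}$ gives
$\Phi^\ell$.

\begin{lem}\label{lem:T}
For $a\in\A^{\otimes\ell}$ and $x\in\B$,
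\begin{gather*}
\|T_ax\|_\sigma\le\|a\|\,\|x\|_\sigma,\qquad
\|T_a\one\|_\sigma\le\omega(a^*a)^{1/2},\\
|\sigma(T_ax)|\le\omega(aa^*)^{1/2}\|x\|_\sigma .
\end{gather*}
\end{lem}

\begin{proof}
The Kadison--Schwarz inequality gives
\[
(T_ax)^*(T_ax)\le\EE_\ell(a^*a\otimes x^*x)\le\|a\|^2\,\Phi^\ell(x^*x).
\]
Applying $\sigma$ proves the first bound, and the first of these two
inequalities at $x=\one$ proves the second. The third bound is the
Cauchy--Schwarz inequality for the state $\sigma\circ\EE_\ell$ and the product
$(a\otimes\one)(\one\otimes x)$.
\end{proof}

In particular, $\Phi$ is a contraction for $\|\cdot\|_2$.

\subsection{A renewal equation}

We group the Taylor series of $\e^{\theta H_n}$ into clusters, as in
high-temperature expansions \cite{Ha}. A word is a nonempty sequence
$w=(j_1,\dots,j_m)$ of positive integers. We write
\[
|w|:=m,\qquad h_w:=h_{j_1}\cdots h_{j_m},\qquad c_w:=\theta^m/m!\,.
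\]
Two letters $j,j'$ are adjacent if $|j-j'|<r$, that is, if the supports of $h_j$
and $h_{j'}$ meet. Let $\WW$ be the set of words whose letters form a connected
set with smallest element $1$. For $w\in\WW$ these supports cover an interval
$[1,\ell(w)]$, and we regard $h_w$ as an element of $\A^{\otimes\ell(w)}$.

\begin{lem}\label{lem:words}
For $n\ge1$,
\begin{equation}\label{eq:renewal}
\e^{\theta H_n}=\one\otimes\e^{\theta H_{n-1}}
+\sum_{w\in\WW,\ \ell(w)\le n}c_w\,h_w\otimes\e^{\theta H_{n-\ell(w)}} .
\end{equation}
If $2rb|\theta|\le1$, then
\begin{equation}\label{eq:sums}
\sum_{w\in\WW}|c_w|\,b^{|w|-1}\le2|\theta|,\qquad
\sum_{w\in\WW,\ |w|\ge2}|c_w|\,b^{|w|-2}\le2r\theta^2 .
\end{equation}
\end{lem}

\begin{proof}
We have $\e^{\theta H_n}=\one+\sum_wc_wh_w$, where $w$ runs over all words with
letters at most $n-r+1$, and the series converges absolutely. The constant term
and the words without the letter $1$ add up to $\one\otimes\e^{\theta H_{n-1}}$.
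In any other word, the letters in the connected component of $1$ form a subword
$w\in\WW$. The remaining letters form a possibly empty word $w'$ supported to
the right of $\ell(w)$. Each of the $\binom{|w|+|w'|}{|w|}$ interleavings of $w$
and $w'$ gives the operator $h_wh_{w'}$, so their total coefficient is
$c_wc_{w'}$. Summing over $w'$ proves \eqref{eq:renewal}.

When the letters of $w\in\WW$ are sorted, the first is $1$ and consecutive ones
differ by at most $r-1$. Hence $\WW$ has at most $m!\,r^{m-1}$ words of length
$m$. Both bounds in \eqref{eq:sums} now follow from a geometric series with
ratio $rb|\theta|\le1/2$.
\end{proof}

The variance enters through the two end letters of a word. For
$w=(j_1,\dots,j_m)$, bounding all the other factors in operator norm gives
\begin{equation}\label{eq:ends}
\begin{gathered}
\omega(h_w^*h_w)\le b^{2m-2}\omega(h_{j_m}^2),\qquad
\omega(h_wh_w^*)\le b^{2m-2}\omega(h_{j_1}^2),\\
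|\omega(h_w)|\le b^{m-2}\,\omega(h_{j_1}^2)^{1/2}\omega(h_{j_m}^2)^{1/2}
\quad\text{if }m\ge2 .
\end{gathered}
\end{equation}
For $m=1$ we have $\omega(h_w)=0$.

\subsection{The generating function on the real axis}

Set $F_\theta(n):=\omega(\e^{\theta H_n})>0$, with $F_\theta(0)=1$.

\begin{prp}\label{prp:abel}
Let $0<8\tau b|\theta|\le1$ and $s:=32\tau v\theta^2$. Then $s\le1/2$ and
\[
s\sum_{n\ge0}(1-s)^nF_\theta(n)\le2 .
\]
\end{prp}

\begin{proof}
The bound on $s$ holds because $v\le b^2$ and $\tau\ge1$. For $|z|<1$ define
\[
W(z):=\sum_{w\in\WW}c_w\,z^{\ell(w)}\,T_{h_w}.
\]
By Lemmas~\ref{lem:interp} and \ref{lem:T}, together with \eqref{eq:sums} and
\eqref{eq:ends}, this function is analytic and satisfies
\begin{equation}\label{eq:W}
\begin{aligned}
\|W(z)x\|_2&\le2b|\theta|\,\|x\|_2, &\qquad
\|W(z)\one\|_2&\le2\sqrt v\,|\theta|,\\
|\sigma(W(z)x)|&\le2\sqrt v\,|\theta|\,\|x\|_2, &
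|\sigma(W(z)\one)|&\le2rv\theta^2 .
\end{aligned}
\end{equation}
Let $x_n:=T_{\exp(\theta H_n)}\one$, with $x_0=\one$. The series
$X(z):=\sum_nz^nx_n$ converges for $|z|<\e^{-b|\theta|}$. There
\eqref{eq:renewal} gives
\begin{equation}\label{eq:gen}
\big(I-z\Phi-W(z)\big)X(z)=\one,\qquad
\sigma(X(z))=\sum_{n\ge0}F_\theta(n)z^n .
\end{equation}

We show that $I-z\Phi-W(z)$ is invertible for real $z\in[0,1-s]$. Since $\Phi$ is
a contraction, $(1-z)\|x\|_2\le\|x-z\Phi x\|_2$. For $x\in\B_0$ it follows that
\[
\eta\|x\|_2\le\|x-\Phi x\|_2\le\|x-z\Phi x\|_2+(1-z)\|x\|_2
\le2\|x-z\Phi x\|_2 .
\]
Let $Qx:=x-\sigma(x)\one$, and let $M(z)$ be the operator $I-z\Phi-QW(z)$ on
$\B_0$. As $2b|\theta|\le\eta/4$, it is invertible and
$\|M(z)^{-1}\|\le4/\eta$. The channel $\Phi$ is block diagonal for the
decomposition $\B=\C\one\oplus\B_0$. So the Schur complement of $M(z)$ in
$I-z\Phi-W(z)$ is the number
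\[
\Delta(z)=1-z-\sigma\big(W(z)\one\big)-\sigma\big(W(z)M(z)^{-1}QW(z)\one\big).
\]
By \eqref{eq:W},
\[
|\Delta(z)-(1-z)|\le2rv\theta^2+16\eta^{-1}v\theta^2\le s/2 .
\]
Thus $|\Delta(z)|\ge s/2$ on $[0,1-s]$, which proves invertibility.

Consequently $G(z):=\sigma\big((I-z\Phi-W(z))^{-1}\one\big)$ is analytic in a
convex neighbourhood of $[0,1-s]$, and $G=1/\Delta$ on this segment. By
\eqref{eq:gen}, the Taylor coefficients of $G$ at $0$ are the positive numbers
$F_\theta(n)$. Pringsheim's theorem states that a power series with nonnegative
coefficients and radius of convergence $R\in(0,\infty)$ is singular at $R$.
Hence our series has radius greater than $1-s$, and its value at $1-s$ is
$G(1-s)\le2/s$.
\end{proof}

\subsection{From the generating function to a fixed length}

Split a chain of $n+k$ sites into its first $n$ and its last $k$ sites. Write
$H':=H_n\otimes\one$ and $H'':=\one\otimes H_k$. The next lemma is a quantitative
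form of Araki's locality estimate in imaginary time \cite{Ar}.

\begin{lem}[Gluing]\label{lem:glue}
If $16rb|\theta|\le1$, then
$\e^{2\theta(H'+H'')}\le\e^{1/6}\,\e^{2\theta H_{n+k}}$.
\end{lem}

\begin{proof}
Put $K=H'+H''$. The difference $Y=H_{n+k}-K$ is a sum of fewer than $r$ terms
$h_j$. A nonzero nested commutator of $i$ terms is supported in an interval of
at most $ir$ sites, and this interval meets the supports of at most $2ir$ terms
of $K$. By induction,
$\|\mathrm{ad}_K^{\,m}(h_j)\|\le b\,(4rb)^m\,m!$. Therefore
\[
\|\e^{tK}Y\e^{-tK}\|\le\frac{rb}{1-4rb|t|}\le\frac43\,rb,\qquad|t|\le|\theta|.
\]
The function $U(t)=\e^{tK}\e^{-tH_{n+k}}$ solves
$U'(t)=-\e^{tK}Y\e^{-tK}U(t)$ with $U(0)=\one$. Gr\"onwall's inequality gives
$\|U(\theta)\|\le\e^{1/12}$. Finally,
$\e^{2\theta K}=\e^{\theta H_{n+k}}U(\theta)^*U(\theta)\,\e^{\theta H_{n+k}}$.
\end{proof}

Now let $0<16\tau b|\theta|\le1$; the case $\theta=0$ is trivial. As $H'$ and
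$H''$ commute, $\e^{\theta H'}=\e^{\theta(H'+H'')}\e^{-\theta H''}$. The
Cauchy--Schwarz inequality for $\omega$, Lemma~\ref{lem:glue} and translation
invariance give
\[
F_\theta(n)\le\e^{1/12}\,F_{2\theta}(n+k)^{1/2}\,F_{-2\theta}(k)^{1/2},
\qquad k\ge0 .
\]
Following \cite{Zhu}, we average over a geometric $k$. Let
$s=128\tau v\theta^2$, which is the parameter of Proposition~\ref{prp:abel} at
$\pm2\theta$. By that proposition,
\[
s\sum_{k\ge0}(1-s)^kF_{2\theta}(n+k)\le2(1-s)^{-n},\qquad
s\sum_{k\ge0}(1-s)^kF_{-2\theta}(k)\le2 .
\]
The Cauchy--Schwarz inequality for the weights $s(1-s)^k$ now yields
\[
F_\theta(n)\le2\e^{1/12}(1-s)^{-n/2}\le3\,\e^{sn},
\]
where we used $s\le1/2$. This is \eqref{eq:moment}.\qed

\section{Bernstein inequalities for quantum trajectories}\label{sec:traj}

\subsection{Discrete time}

A repeated measurement is described by completely positive maps
$\Phi_1,\dots,\Phi_d$ on $\B$ whose sum $\Phi$ is unital. From the initial state
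$\rho$, its outcomes have the law
\[
\PP^\rho(X_1=i_1,\dots,X_n=i_n)=\tr\big(\rho\,\Phi_{i_1}\cdots\Phi_{i_n}\one\big).
\]
Apply Theorem~\ref{main} to $\EE(a\otimes x)=\sum_ia_{ii}\Phi_ix$ and to a
diagonal matrix $h$. This gives the following bound.

\begin{cor}\label{cor:records}
Let $\Phi$ satisfy Assumption~\ref{asm}, and let $f:\{1,\dots,d\}^r\to[-b,b]$.
Suppose that $f(X_1,\dots,X_r)$ has mean zero and variance $v>0$ under
$\PP^\sigma$. Then, for all $n\ge1$ and $\delta>0$,
\[
\PP^\sigma\bigg(\Big|\sum_{j=1}^{n-r+1}f(X_j,\dots,X_{j+r-1})\Big|\ge n\delta\bigg)
\le6\exp\left(-\frac{n\delta^2}{32(r+\eta^{-1})[16v+b\delta]}\right).
\]
Other initial states are covered by \eqref{eq:start}.
\end{cor}

\subsection{Continuous time}

Consider a Lindblad generator on $\B$ with finitely many jump operators,
\[
\LL x=\ii[K,x]+\sum_k\Big(L_k^*xL_k-\tfrac12L_k^*L_kx-\tfrac12xL_k^*L_k\Big),
\qquad K=K^*,
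\]
and with a faithful invariant state $\sigma$. Let $J$ and $J'$ be disjoint sets
of indices. The channels in $J$ are observed by counting, with counts $N_k(t)$.
Those in $J'$ are observed by homodyne detection, with integrated signals
$Z_k(t)$. Any other channels are unobserved. For real weights $w_k$ put
\[
Y_t:=\sum_{k\in J}w_kN_k(t)+\sum_{k\in J'}w_kZ_k(t),
\]
and write $c:=\sum_{k\in J'}w_kL_k$ and $\nu^2:=\sum_{k\in J'}w_k^2$, with
$\nu\ge0$.

We use three standard facts about these processes; see \cite{BHR,LKMP}. The law
$\PP^\rho$ is affine in $\rho$. Under $\PP^\sigma$ the process $Y$ has
stationary increments. Finally,
$\E^\rho\e^{\theta Y_t}=\tr(\rho\,\e^{t\LL_\theta}\one)$, where
\[
\LL_\theta x=\LL x+\sum_{k\in J}(\e^{\theta w_k}-1)L_k^*xL_k
+\theta(c^*x+xc)+\tfrac12\theta^2\nu^2x .
\]
The mean rate of $Y$, its mean rate of quadratic variation, and the strength of
the observation are
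\begin{gather*}
m:=\sum_{k\in J}w_k\sigma(L_k^*L_k)+\sigma(c+c^*),\qquad
v:=\sum_{k\in J}w_k^2\sigma(L_k^*L_k)+\nu^2,\\
\kappa:=\Big\|\sum_{k\in J\cup J'}L_k^*L_k\Big\|.
\end{gather*}
We assume that $v$ and $\kappa$ are positive.

\begin{thm}\label{cont}
Suppose that $\|\LL x\|_2\ge\eta\|x\|_2$ on $\B_0$ for some $\eta>0$. Let $b>0$
satisfy $|w_k|\le b$ for $k\in J$ and $\nu^2\le\kappa b^2$. Set
$\tau:=1+\kappa/\eta$. Then, for $t>0$ and $100\tau b|\theta|\le1$,
\[
\E^\sigma\e^{\theta(Y_t-mt)}\le2\,\e^{500\tau v\theta^2t}.
\]
Hence, for all $\delta>0$,
\[
\PP^\sigma\big(|Y_t-mt|\ge t\delta\big)\le
4\exp\left(-\frac{t\delta^2}{200\tau\,[10v+b\delta]}\right).
\]
Other initial states are covered by \eqref{eq:start}.
\end{thm}

The KMS norm of $x\mapsto L_k^*xL_k$ involves $\sigma^{-1/4}L_k\sigma^{1/4}$
rather than $L_k$. To obtain constants that contain only $\kappa$, we bound the
perturbation relative to $\LL$.

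\begin{proof}
First let $0<50\tau b|\theta|\le1$. Put $g_k=\e^{\theta w_k}-1$ for $k\in J$, so
that $|g_k|\le2|\theta w_k|$ and $0\le g_k-\theta w_k\le\theta^2w_k^2$. Write
$\LL_\theta-\theta m=\LL+W$, where $W=W_0+\lambda I$ and
\[
W_0x=\sum_{k\in J}g_kL_k^*xL_k+\theta(c^*x+xc),\qquad
\lambda=\tfrac12\theta^2\nu^2-\theta m .
\]
Since $\|c\|\le\nu\sqrt\kappa\le b\kappa$, we have $|m|\le3b\kappa$ and
$|\lambda|\le4b\kappa|\theta|$. Moreover, $|\sigma(W\one)|\le v\theta^2$.

\smallskip
\emph{Step 1: relative bounds.} Apply $\sigma$ to the identity
\[
\LL(x^*x)-(\LL x)^*x-x^*\LL x=\sum_k[L_k,x]^*[L_k,x].
\]
For $s>0$ and $y=(s-\LL)x$ this gives
\begin{equation}\label{eq:energy}
s\|x\|_\sigma^2+\frac12\sum_k\|[L_k,x]\|_\sigma^2
=\operatorname{Re}\sigma(x^*y)\le\|x\|_\sigma\|y\|_\sigma .
\end{equation}
Hence $R_s:=(s-\LL)^{-1}$ exists and $\|R_sy\|_\sigma\le s^{-1}\|y\|_\sigma$. Now
take $x=R_\kappa y$. By \eqref{eq:energy},
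$\sum_k\|[L_k,x]\|_\sigma^2\le\|y\|_\sigma^2/(2\kappa)$. By the definition of
$\kappa$, $\sum_{k\in J\cup J'}\|L_kx\|_\sigma^2\le\|y\|_\sigma^2/\kappa$.
Together these give
\[
\Big(\sum_{k\in J\cup J'}\|xL_k\|_\sigma^2\Big)^{1/2}
\le2\kappa^{-1/2}\|y\|_\sigma .
\]
For any $z_k\in\B$ we also have
$\|\sum_{k\in J}L_k^*z_k\|_\sigma^2\le\kappa\sum_{k\in J}\|z_k\|_\sigma^2$. With
the Cauchy--Schwarz inequality, we deduce
\begin{gather*}
\Big\|\sum_{k\in J}g_kL_k^*xL_k\Big\|_\sigma\le4b|\theta|\,\|y\|_\sigma,\qquad
\|c^*x+xc\|_\sigma\le3\nu\kappa^{-1/2}\|y\|_\sigma,\\
\Big|\sum_{k\in J}g_k\,\sigma(L_k^*xL_k)\Big|
\le4|\theta|\sqrt{v/\kappa}\,\|y\|_\sigma,\qquad
\|W_0\one\|_\sigma\le4|\theta|\sqrt{v\kappa}.
\end{gather*}
The maps $W_0$, $W$ and $R_s$ commute with taking adjoints. Using
Lemma~\ref{lem:interp} and $\nu\le\min(\sqrt v,b\sqrt\kappa)$, we obtain
$\|R_sy\|_2\le s^{-1}\|y\|_2$ and
\begin{equation}\label{eq:rel}
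\begin{gathered}
\|WR_\kappa y\|_2\le11b|\theta|\,\|y\|_2,\qquad
\|QW\one\|_2\le4|\theta|\sqrt{v\kappa},\\
|\sigma(W_0R_\kappa y)|\le7|\theta|\sqrt{v/\kappa}\,\|y\|_2 .
\end{gathered}
\end{equation}
For $y\in\B_0$ we may replace $W_0$ by $W$ in the last bound, since $R_\kappa$
preserves $\B_0$.

\smallskip
\emph{Step 2: the Laplace transform.} For $x\in\B_0$ and $s>0$,
\[
\eta\|x\|_2\le\|(s-\LL)x\|_2+s\|x\|_2\le2\|(s-\LL)x\|_2 .
\]
Thus on $\B_0$ we have $\|R_s\|\le\min(s^{-1},2\eta^{-1})$, and
\[
R_s=R_\kappa\big(I+(\kappa-s)R_s\big),\qquad\|I+(\kappa-s)R_s\|\le2\tau .
\]
By \eqref{eq:rel}, $\|QWR_s\|\le22\tau b|\theta|\le1/2$ on $\B_0$. So the
operator $s-\LL-QW$ on $\B_0$ has the inverse $R_s(I-QWR_s)^{-1}$. Its Schur
complement in $s-\LL-W$ is
\[
\Delta(s)=s-\sigma(W\one)-\sigma\big(WR_s(I-QWR_s)^{-1}QW\one\big).
\]
Again by \eqref{eq:rel},
\[
|\Delta(s)-s|\le v\theta^2+7\cdot2\tau\cdot2\cdot4\,v\theta^2\le113\tau v\theta^2 .
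\]
Let $s_0=226\tau v\theta^2$. The rational function
$\sigma((s-\LL-W)^{-1}\one)$ has no pole on $[s_0,\infty)$, where it equals
$1/\Delta(s)$ and has modulus at most $2/s$. For large $s$ it is the Laplace
transform of the positive function $F_\theta(t):=\E^\sigma\e^{\theta(Y_t-mt)}$.
The Laplace transform of a nonnegative function is singular at its abscissa of
convergence, when this is finite \cite[Chapter II, Theorem 5b]{Wid}. Therefore
\begin{equation}\label{eq:laplace}
s_0\int_0^\infty\e^{-s_0u}F_\theta(u)\dd u\le2 .
\end{equation}

\smallskip
\emph{Step 3: a fixed time.} This step is \cite[Lemma 2.1]{Zhu}. Let
$0<100\tau b|\theta|\le1$ and $s=904\tau v\theta^2$. Stationarity of the
increments gives $F_\theta(t)^2\le F_{2\theta}(t+u)F_{-2\theta}(u)$ for $u\ge0$.
Take square roots, integrate against $s\e^{-su}\dd u$, and use the
Cauchy--Schwarz inequality and \eqref{eq:laplace} at $\pm2\theta$. The result is
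$F_\theta(t)\le2\e^{st/2}$, which proves the moment bound. The tail bound
follows from \eqref{eq:chernoff}.
\end{proof}

\section{Pure states, matrix product states and examples}\label{sec:pure}

\subsection{Proof of Theorem \ref{pure}}

Write $\omega=\langle\psi,\cdot\,\psi\rangle$. For $0\le i\le n$, let $\sigma_i$
be the reduced state on the sites $>i$ and let $\KK_i$ be its support. Let $\B_i$
be the algebra of operators on $\KK_i$, with the norm
$\|x\|_{(i)}:=\sigma_i(x^*x)^{1/2}=\|x\psi\|$. Here $\B_0=\B_n=\C$; in this
subsection $\B_0$ does not denote a mean-zero subspace.

For $i\le j$ we have
$\KK_i\subset\HH_{i+1}\otimes\dots\otimes\HH_j\otimes\KK_j$. If $a$ acts on the
sites $i+1,\dots,j$ and $x\in\B_j$, let $T_ax\in\B_i$ be the compression of
$a\otimes x$ to $\KK_i$. Write $\Phi_{i,j}$ for this map when $a=\one$. Then
$T_{a\otimes a'}=T_aT_{a'}$ and $\sigma_i\circ\Phi_{i,j}=\sigma_j$. Compression
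is unital and completely positive, so Lemma~\ref{lem:T} holds for these maps
with the same proof.

We claim that
\begin{equation}\label{eq:decay}
\|\Phi_{i,j}x\|_{(i)}\le\varrho^{\lfloor(j-i)/\xi\rfloor}\|x\|_{(j)}
\qquad\text{if }\sigma_j(x)=0 .
\end{equation}
The maps $\Phi_{i,j}$ are contractions and preserve the mean, so it suffices to
treat $j=i+\xi$. By the Schmidt decomposition, the vectors $a\psi$ with $a$
acting on the sites $\le i$ fill the space
$\HH_1\otimes\dots\otimes\HH_i\otimes\KK_i$. The orthogonal projection of $x\psi$
onto this space is $(\Phi_{i,j}x)\psi$; write it as $a\psi$. Then
$\omega(a)=\omega(x)=0$, and \eqref{eq:maxcor} gives
$\|a\psi\|^2=\langle a\psi,x\psi\rangle\le\varrho\|a\psi\|\|x\psi\|$. This proves
\eqref{eq:decay}.

Let $4\tau b|\theta|\le1$, and let $x_i\in\B_i$ be the compression of
$\exp(\theta\sum_{j>i}h_j)$. The proofs of \eqref{eq:renewal} and
\eqref{eq:ends} do not use translation invariance. If $w+i$ denotes the word $w$
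shifted by $i$, we therefore have, for $0\le i<n$,
\[
x_i=\Phi_{i,i+1}x_{i+1}+g_i,\qquad
g_i:=\sum_{w\in\WW,\ \ell(w)\le n-i}c_w\,T_{h_{w+i}}x_{i+\ell(w)} .
\]
Set
\[
m_i:=\sigma_i(x_i)>0,\qquad M_i:=\max_{j\ge i}m_j,\qquad
u_i:=\|x_i-m_i\one\|_{(i)}/M_i .
\]
Then $M_n=1$ and $u_n=0$. Put $p_j:=\|h_j\psi\|$, and extend the sequences $p$
and $u$ by zero. Let $w^-$ and $w^+$ denote the first and the last letter of $w$.
Split $x_{i+\ell(w)}$ into its mean and its mean-zero part. Lemma~\ref{lem:T} and
\eqref{eq:ends} give
\[
\|g_i\|_{(i)}\le M_{i+1}\sum_{w\in\WW}|c_w|\,b^{|w|-1}
\big(p_{i+w^+}+b\,u_{i+\ell(w)}\big)
\]
and $|\sigma_i(g_i)|\le M_{i+1}\varepsilon_i$, where
\[
\varepsilon_i:=\sum_{w\in\WW,\ |w|\ge2}|c_w|\,b^{|w|-2}p_{i+w^-}p_{i+w^+}
+\sum_{w\in\WW}|c_w|\,b^{|w|-1}p_{i+w^-}u_{i+\ell(w)} .
\]

Iterating the recursion, we find
$x_i-m_i\one=\sum_{j=i}^{n-1}\Phi_{i,j}\big(g_j-\sigma_j(g_j)\one\big)$.
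Subtracting the mean does not increase the norm, and $M_{j+1}\le M_i$ for
$j\ge i$. Hence \eqref{eq:decay} gives
\[
u_i\le\sum_{j=i}^{n-1}\varrho^{\lfloor(j-i)/\xi\rfloor}\,
\frac{\|g_j\|_{(j)}}{M_{j+1}} .
\]
This convolution kernel has total mass at most $t_*:=\xi/(1-\varrho)$, and
$\|p\|_{\ell^2}=\sqrt V$. By Young's inequality and \eqref{eq:sums},
\[
\|u\|_{\ell^2}\le2t_*|\theta|\big(\sqrt V+b\|u\|_{\ell^2}\big).
\]
As $2t_*b|\theta|\le1/2$, it follows that $\|u\|_{\ell^2}\le4t_*|\theta|\sqrt V$.
Now apply the Cauchy--Schwarz inequality in $i$ for each fixed word, and use
\eqref{eq:sums} again:
\[
\sum_i\varepsilon_i\le2r\theta^2V+2|\theta|\sqrt V\,\|u\|_{\ell^2}
\le8\tau V\theta^2 .
\]
Finally, $m_i=m_{i+1}+\sigma_i(g_i)$ implies $M_i\le(1+\varepsilon_i)M_{i+1}$.
Thus $\omega(\e^{\theta H})=m_0\le\e^{8\tau V\theta^2}$, and \eqref{eq:puretail}
follows from \eqref{eq:chernoff}.\qed

\subsection{Injective matrix product states}

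Consider a unit vector
\[
\psi=\sum_{s_1,\dots,s_n}A_1^{s_1}\cdots A_n^{s_n}\,|s_1\dots s_n\rangle,
\]
where $A_j^s$ is a $D_{j-1}\times D_j$ matrix and $D_0=D_n=1$. For
$1\le i<n-\xi$, define the block map
\[
\Gamma_i:e_\alpha\otimes e_\beta\longmapsto\sum_{s_{i+1},\dots,s_{i+\xi}}
\big(A_{i+1}^{s_{i+1}}\cdots A_{i+\xi}^{s_{i+\xi}}\big)_{\alpha\beta}\,
|s_{i+1}\dots s_{i+\xi}\rangle
\]
on $\C^{D_i}\otimes\C^{D_{i+\xi}}$. We call $\psi$ \emph{$(\xi,\gamma)$-injective}
if each $\Gamma_i$ is injective, with largest singular value at most $\gamma$
times its smallest one. A state whose bulk is built from a fixed injective
tensor has this property with $\xi$ and $\gamma$ independent of $n$.

\begin{cor}\label{cor:mps}
If $\psi$ is $(\xi,\gamma)$-injective, then Theorem~\ref{pure} holds with
$\tau=r+\xi\gamma^2$. In particular, for a chain of qubits, the Hamming weight
$S$ of a measurement in the computational basis satisfies
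\[
\PP_\psi\big(|S-\E S|\ge k\big)\le
2\exp\left(-\frac{k^2}{16(1+\xi\gamma^2)\,n}\right)\qquad\text{for all }k>0 .
\]
\end{cor}

\begin{proof}
We check \eqref{eq:maxcor} with $\varrho=1-\gamma^{-2}$. For $i=0$ or $i=n-\xi$,
one of the two operators is a scalar of mean zero, and there is nothing to
prove. Otherwise, after rescaling $\Gamma_i$, we can write
$\psi=(\one\otimes\Gamma_i\otimes\one)\varphi$ with
$\varphi=\varphi'\otimes\varphi''$. Here $\varphi'$ is a unit vector on the sites
$\le i$ and $\C^{D_i}$, and $\varphi''$ is a unit vector on $\C^{D_{i+\xi}}$ and
the sites $>i+\xi$. Let $s$ be the smallest singular value of $\Gamma_i$. Every
operator $y$ acting outside the block satisfies
\[
s\|y\varphi\|\le\|y\psi\|\le\gamma s\|y\varphi\|.
\]
Take $a,a'$ as in \eqref{eq:maxcor}. Let $\bar a,\bar a'$ be obtained by
subtracting their means in $\varphi$. The vectors $\varphi$, $\bar a\varphi$ and
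$\bar a'\varphi$ are mutually orthogonal. Also $\|\bar a\psi\|\ge\|a\psi\|$,
because $a\psi\perp\psi$, and likewise for $a'$. Hence
\[
\|(a-a')\psi\|^2\ge s^2\big(\|\bar a\varphi\|^2+\|\bar a'\varphi\|^2\big)
\ge\gamma^{-2}\big(\|a\psi\|^2+\|a'\psi\|^2\big).
\]
We may multiply $a$ and $a'$ by scalars so that $\|a\psi\|=\|a'\psi\|=1$ and
$\langle a\psi,a'\psi\rangle\ge0$. The last inequality then reads
$\langle a\psi,a'\psi\rangle\le1-\gamma^{-2}$.

For the Hamming weight, $r=b=1$ and $V\le n/4$. Only $k\le n$ matters, and then
$4V+bk\le2n$.
\end{proof}

By this bound, the mean and the median of $S$ differ by
$O(\gamma\sqrt{\xi n})$. So the estimate of \cite{AM} holds for all $k$. A state
on a ring is covered by merging the sites $j$ and $n+1-j$. This produces an open
chain whose interior block maps are tensor products of two of the original ones,
so $\gamma$ is replaced by $\gamma^2$.

\subsection{Examples}\label{sec:examples}

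\paragraph{Projective measurements.}
Let $U$ be a unitary on $\C^D$, and let $P_1,\dots,P_d$ be nonzero projections
with sum $\one$, where $d\ge2$. Take $\Phi_ix=U^*P_ixP_iU$ and $\sigma=\one/D$.
Then $\Phi^\dagger\Phi x=\sum_iP_ixP_i$. This map fixes every $P_i$, so it is
never irreducible. On the other hand, $\Phi x=x$ forces
$\|\sum_iP_ixP_i\|_2=\|x\|_2$. So a fixed point commutes with every $P_i$, and
then with $U$. Thus Corollary~\ref{cor:records} applies whenever $U$ and the
$P_i$ generate $M_D(\C)$.

The same happens in continuous time if all $L_k$ are self-adjoint and
$\sigma=\one/D$. The symmetric part of $\LL$ vanishes on the commutant of the
$L_k$. By \eqref{eq:energy}, the kernel of $\LL$ is only the commutant of $K$ and
the $L_k$ together. For example, consider a spin chain in which one component of
one spin is monitored. The symmetric part has no gap, while Theorem~\ref{cont}
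applies whenever this component and the Hamiltonian generate the full algebra.

\paragraph{A non-mixing channel.}
Let $D\ge2$ and $\zeta=\e^{2\pi\ii/D}$. Let $X$ and $Z$ be the shift and clock
matrices on $\C^D$, so that $ZX=\zeta XZ$. Put $V_0=X/\sqrt2$, $V_1=Z/\sqrt2$
and $\EE(a\otimes x)=\sum_{i,j}a_{ij}V_i^*xV_j$. This defines a state of a chain
of qubits, with $\sigma=\one/D$. The matrices $X^jZ^k$ form an orthonormal basis
of eigenvectors of $\Phi$, with eigenvalues $(\zeta^k+\zeta^{-j})/2$. Exactly $D$
of these have modulus one, so no power of $\Phi$ is a strict contraction on the
mean-zero subspace. Taking real parts shows that Assumption~\ref{asm} still
holds with $\eta=\sin^2(\pi/D)$.

\paragraph{Sharpness.}
At a fixed $\delta$ and for $b=1$, the exponent in \eqref{eq:tail} is at least of
order $n/(r+\eta^{-1})$. Both terms in the denominator are needed. First, take
the stationary Markov chain on $\{-1,1\}$ that changes sign with probability
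$p\le1/2$ at each step, and let $h$ be its value. Then $\eta=2p$ and
\[
\PP(H_n=n)=\tfrac12(1-p)^{n-1}\ge\tfrac12\e^{-\eta n}.
\]
Second, take independent bits that equal $1$ with probability $1/r$, where
$r\ge2$. Let $h$ be the indicator of $r$ consecutive zeros, minus its mean. With
probability $(1-1/r)^n\ge\e^{-2n/r}$ all bits vanish, and in that case
$H_n\ge(n-r+1)/2$.

\end{document}
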